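# Criterion for reversed circulation in spin-polarized vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the core of a spin-polarized fermionic vortex rotates against the surrounding superflow. Within the Andreev approximation we derive an exact formula for the angular velocity on the vortex axis, valid for any monotonic profile of the pairing field, imbalance and temperature. We prove that the circulation is reversed at zero temperature for a broad class of profiles, including the standard hyperbolic tangent. The counter-rotation is slower than the level spacing of the chiral branch, and this bound is sharp. The reversal is not universal: a step-like core has a unique critical radius below which it is absent. We also obtain the radius of the counterflow, the threshold imbalance at low temperature, and the extension to a three-dimensional vortex line.

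## I. Introduction

Far from a quantum vortex the flow is fixed by the winding of the order parameter. Inside the core it depends on which quasiparticle states are occupied. In a Fermi superfluid the core hosts a chiral branch of Andreev states [1], which carries most of the core current in a spin-symmetric system [2]. Spin imbalance changes the occupation of this branch, with consequences for the magnetization and for tunneling spectra (see e.g. Refs. [3–6]).

Magierski, Wlazłowski, Makowski and Kobuszewski [7] found, in self-consistent numerical solutions of the Bogoliubov–de Gennes equations, that a polarized core can rotate against the vortex. In their explanation the imbalance cancels the current of the chiral branch and exposes a backflow carried by the remaining states. A similar exposure of the continuum current is known in Josephson junctions [8]. The effect was later seen in simulations of vortex lattices [9] and is reviewed in Ref. [10].

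The sign of the remaining current, on which this explanation rests, was read from numerical data. The usual analytic tool for vortex cores, the Kramer–Pesch approximation [11], keeps only the chiral branch and therefore omits this current. The inversion obtained analytically in Ref. [12] has a different origin, namely surface states of a $p$-wave superconductor. We are not aware of a proof of the reversal found in Ref. [7], or of a criterion for it.

In this paper we calculate the contribution of all states near the axis. We prove that it is a backflow under an explicit condition, bound its magnitude on both sides, and show that it can also have the opposite sign. The results are exact within the Andreev approximation, with the profile of the pairing field as an input.

## II. Andreev equations for spin-imbalanced system

We set $\hbar=m=k_B=1$ and $h=\Delta\mu/2\ge0$, where $\Delta\mu=\mu_\uparrow-\mu_\downarrow$. The pairing field of a counterclockwise vortex is $f(r)e^{i\phi}$. We assume throughout that $f$ is nonnegative and nondecreasing, that it tends to $\Delta_\infty>0$, and that $w(r)=f(r)/r$ has a finite supremum $M$. Jumps of $f$ are allowed. As in Ref. [7], the coherence length is $\xi=k_F/2\Delta_\infty$.

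A quasiparticle with transverse momentum $k$ moves along a line with coordinate $s$ and impact parameter $b=L_z/k$. Its Hamiltonian is [2,13]

$$H_b=-ik\tau_3\partial_s+w(r)(s\tau_1+b\tau_2),\qquad r=\sqrt{s^2+b^2},\tag{1}$$

where $\tau_i$ are Pauli matrices. The imbalance shifts all energies by $-h$. Let $G_b(z)=(z-H_b)^{-1}$ and $\omega_n=(2n+1)\pi T$. The standard quasiclassical expression [2,14] for the azimuthal velocity $v=j/n$ reads

$$v(r)=\int_0^\pi d\theta\,\sin\theta\,[\rho(s,b)-\rho(s,-b)],\qquad \rho(s,b)=T\sum_{n\in\mathbb Z}\mathrm{tr}\,G_b(h+i\omega_n;s,s),\tag{2}$$

with $s=r\cos\theta$ and $b=r\sin\theta$. Here $\rho$ is the local density of states weighted by the Fermi function minus $1/2$. At $T=0$ the sum becomes $\int d\omega/2\pi$.

In two dimensions $k=k_F$. For a vortex line the velocity is averaged over the Fermi sphere,

$$\langle X\rangle=\frac32\int_0^{\pi/2}X(k=k_F\sin\vartheta)\,\sin^3\vartheta\,d\vartheta .\tag{3}$$

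We work at fixed $k$ unless stated otherwise.

The operator $H_0$ has a zero mode proportional to $e^{-K(|s|)}$, where $K(r)=k^{-1}\int_0^rf$. The measure $-d(e^{-2K})$ is the distribution of the depth at which a zero-energy particle leaving the axis is Andreev reflected. Its mean and variance are

$$\bar r=\int_0^\infty e^{-2K}dr,\qquad \sigma^2=2\int_0^\infty re^{-2K}dr-\bar r^2 .\tag{4}$$

The averages of $f$ and $w$ in the zero mode are

$$P_0=\frac{k}{2\bar r},\qquad W_0=\frac1{\bar r}\int_0^\infty we^{-2K}dr\equiv k\omega_0 .\tag{5}$$

The chiral branch is $E\simeq-\omega_0L_z$, so $\omega_0$ is the level spacing of Ref. [1]. The nonzero spectrum of $H_0$ starts at $|E|=E_g$, and $E_g\ge P_0$ (Appendix A).

## III. Angular velocity of the core

For $\mathrm{Re}\,\zeta>0$ let $(\alpha,\beta)$ be the solution, decaying as $r\to\infty$, of

$$k\alpha'=-\zeta\alpha-f\beta,\qquad k\beta'=\zeta\beta-f\alpha .\tag{6}$$

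With $y=\alpha^2+\beta^2$ we define

$$P(\zeta)=\frac{\int_0^\infty fy\,dr}{\int_0^\infty y\,dr},\qquad W(\zeta)=\frac{\int_0^\infty wy\,dr}{\int_0^\infty y\,dr}.\tag{7}$$

These tend to $P_0$ and $W_0$ as $\zeta\to0^+$. For every $T>0$ and $h$, the angular velocity on the axis is (see Appendix A)

$$\Omega\equiv\lim_{r\to0}\frac{v(r)}r=\frac{2\pi T}{k}\sum_{n\ge0}\mathrm{Re}\,\frac{P(\zeta_n)W(\zeta_n)}{\zeta_n^2},\qquad\zeta_n=\omega_n-ih .\tag{8}$$

The double pole at $\zeta=0$ is the chiral branch. Separating it, one obtains for $h<c<E_g$ (see Appendix D)

$$\Omega=\frac{\pi P_0\omega_0}{4T\cosh^2(h/2T)}+\Omega_0+\delta,\qquad|\delta|\le\frac{5\pi M\Delta_\infty}{kd\,(e^{(c-h)/T}-1)},\tag{9}$$

where $d=\min(c,E_g-c)$ and

$$\Omega_0=\frac1k\int_0^\infty\frac{P(\omega)W(\omega)-P_0W_0}{\omega^2}\,d\omega .\tag{10}$$

The first term of Eq. (9) is positive, and the imbalance switches it off. This is the cancellation described in Ref. [7]. At $T=0$ one has exactly $\Omega=\Omega_0$ for all $0<h<E_g$. The direction of rotation is therefore given by the sign of the integral (10).

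## IV. The sign of the circulation

We prove two bounds. First, **for every profile**

$$\Omega_0>-\omega_0 .\tag{11}$$

Second, let $\chi=f/P_0+w/W_0-2$, so that $\int_0^\infty\chi e^{-2K}dr=0$. **If**

$$Q(t)\equiv\int_0^t(t-r)\,\chi(r)\,e^{-2K(r)}dr\le0\quad\text{for all }t>0,\tag{12}$$

**then the circulation is reversed, and**

$$\Omega_0\le-\frac{2P_0^2}{3kM}\,\omega_0<0 .\tag{13}$$

Condition (12) involves only the zero mode, although $\Omega_0$ is carried by the other states.

The proofs use two facts established in Appendix B for real $\zeta=\omega>0$:

- The ratio $L(r)=y(r)e^{2K(r)}$ is decreasing and convex, and decays exponentially.
- The function $P$ satisfies $\omega/\sinh(\omega/P_0)<P(\omega)\le kM/2\omega$.

*Proof of Eq. (11).* The ratio $W/P$ is the average of $1/r$ with weight $fLe^{-2K}$. Both $1/r$ and $L$ decrease, so Chebyshev's integral inequality gives $W/P\ge W_0/P_0$. With $\kappa=\omega/P_0$ it follows that $PW/P_0W_0>\kappa^2/\sinh^2\kappa$. Hence

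$$\frac{\Omega_0}{\omega_0}=\int_0^\infty\Big(\frac{PW}{P_0W_0}-1\Big)\frac{d\kappa}{\kappa^2}>\int_0^\infty\Big(\frac1{\sinh^2\kappa}-\frac1{\kappa^2}\Big)d\kappa=-1 .\tag{14}$$

*Proof of Eq. (13).* Convexity and decay give $L(r)=\int_r^\infty(t-r)\,dL'(t)$ with $dL'\ge0$. Therefore

$$\Big(\frac P{P_0}+\frac W{W_0}-2\Big)\int_0^\infty y\,dr=\int_0^\infty\chi Le^{-2K}dr=\int_0^\infty Q\,dL'\le0 .$$

Consequently, at every frequency,

$$\frac{PW}{P_0W_0}-1\le-\Big(1-\frac P{P_0}\Big)^2 .$$

For $\omega>\omega_*=kM/2P_0$ one has $P/P_0\le\omega_*/\omega<1$. Keeping only this range in Eq. (10) gives

$$\Omega_0\le-P_0\omega_0\int_{\omega_*}^\infty\Big(1-\frac{\omega_*}\omega\Big)^2\frac{d\omega}{\omega^2}=-\frac{P_0\omega_0}{3\omega_*},$$

which is Eq. (13).

## V. Classification of core profiles

Condition (12) is easy to check in three situations. The sign counting used here is the cut criterion of Karlin and Novikoff [15]. We allow $r/f=+\infty$ where $f=0$.

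**(i) If $r/f(r)$ is convex, condition (12) is equivalent to**

$$2\omega_0\sigma^2\le1 .\tag{15}$$

Indeed, $\chi>0$ means $r/f<(r/P_0+1/W_0)/2$, and by convexity this set is an interval. The derivative $Q'(t)=\int_0^t\chi e^{-2K}dr$ vanishes at $t=0$ and at infinity. It is therefore first nonpositive and then nonnegative, so Eq. (12) holds exactly when $Q(\infty)\le0$. Using $\int fe^{-2K}dr=k/2$ and $\int rfe^{-2K}dr=k\bar r/2$, one finds

$$Q(\infty)=-\int_0^\infty r\chi e^{-2K}dr=\sigma^2-\frac1{2\omega_0}.$$

**(ii) If $r/f(r)$ is convex and $\bar r\ge k/\Delta_\infty$, condition (12) holds.**

In this case the convex function $r/f-(r/P_0+1/W_0)/2$ has asymptotic slope $1/\Delta_\infty-\bar r/k\le0$, so it is nonincreasing. Then $\chi$ can only change sign from negative to positive, and $Q'\le0$.

**(iii) If $f=0$ for $r<r_v$ and $r_v\ge\bar r/2$, condition (12) holds without any convexity assumption.**

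For $t\le r_v$ one has $\chi=-2$, so $Q'\le0$. For $t\ge r_v$, the average of $f$ over $r>t$ with weight $e^{-2K}$ is at least its value at $t=r_v$, which is $k/[2(\bar r-r_v)]\ge2P_0$. Hence $Q'(t)=-\int_t^\infty\chi e^{-2K}dr\le0$.

Lowering $k$ decreases $\bar r$. It does not decrease $\bar r/k$, because $K$ is convex and $K(0)=0$. Thus (ii) or (iii) at $k=k_F$ implies the same condition on the whole Fermi sphere, and then $\langle\Omega_0\rangle<0$.

*Hyperbolic tangent.* For $f=\Delta_\infty\tanh(r/\ell)$ the function $r/f$ is convex. At $\ell=k_F/\Delta_\infty=2\xi$ and $k=k_F$ one has $\bar r=\ell$, and $\bar r$ grows with $\ell$. By (ii), the circulation is reversed for all $\ell\ge2\xi$, both in two dimensions and after the average (3). For $\ell=2\xi$ in two dimensions the bounds read

$$-\omega_0<\Omega_0\le-\omega_0/6 .$$

Criterion (i) also covers the narrower choice $\ell=\xi$ in two dimensions. There $e^{-2K}=1/\cosh(r/\ell)$, so that $\sigma^2=(4G_C-\pi^2/4)\ell^2$ and $\omega_0=4G_C/\pi^2\ell^2$, where $G_C$ is Catalan's constant. This gives $2\omega_0\sigma^2\approx0.89$.

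*Step-like core.* The model used in Ref. [7] is $f=\Delta_\infty\Theta(r-r_v)$, with $\Theta$ the Heaviside function. Put $x=2\Delta_\infty r_v/k$, which equals $r_v/\xi$ for $k=k_F$. We show in Appendix C that **$\Omega_0/\omega_0$ decreases continuously and strictly from $+\infty$ to $-1$ as $x$ grows from $0$ to $\infty$.** Hence there is a unique $x_c>0$ such that

$$\Omega_0>0\ \text{ for }x<x_c,\qquad\Omega_0<0\ \text{ for }x>x_c,\qquad\text{and}\quad x_c<0.28 .\tag{16}$$

The limit $-1$ shows that the bound (11) is sharp. The radius $r_v=0.86\,\xi$ fitted in Ref. [7] lies well inside the reversed range. In a sufficiently narrow core, however, the chiral current is cancelled and the fluid on the axis still rotates forward.

## VI. Size of the counterflow and threshold imbalance

Assume $\Omega_0<0$. The statements of this section are derived in Appendix D.

At $T=0$ in two dimensions, fix $c<E_g$. There is a radius $r_1>0$, independent of $h$, such that for $0<h<c$ the flow is reversed throughout $0<r<\min(h/M,r_1)$. For weak imbalance the edge of the counterflow lies at $r_h=h/W_0$. Namely, as $h\to0$ at fixed $r/r_h$,

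$$v(r)=\begin{cases}\Omega_0r\,[1+o(1)],&r<r_h,\\[2pt] (2P_0/k_F)\sqrt{1-r_h^2/r^2}+o(1),&r>r_h .\end{cases}\tag{17}$$

The largest reversed speed in this region is asymptotically $|\Omega_0|r_h$. By Eq. (11) it is smaller than $\Delta\mu/2k_F$ for every profile.

At low temperature, Eq. (9) shows that $\Omega$ changes sign at

$$\Delta\mu_c=2T\ln\frac{\pi P_0\omega_0}{|\Omega_0|T}+o(T).\tag{18}$$

By Eq. (11), $\Delta\mu_c>2T\ln(\pi P_0/T)$ for small $T$.

For a vortex line, trajectories nearly parallel to the axis have additional low-lying levels. Their effect is small. For $T>0$ and small $h+T$,

$$\langle\Omega\rangle=\frac{\pi\langle P_0\omega_0\rangle}{4T\cosh^2(h/2T)}+\langle\Omega_0\rangle+O\Big(\frac{(h+T)^3}T\Big).\tag{19}$$

At $T=0$ and $h\to0$, uniformly in $0<r<h/M$,

$$\langle v(r)\rangle=r\,[\langle\Omega_0\rangle+o(1)]+O(h^3).\tag{20}$$

Thus, if $\langle\Omega_0\rangle<0$, Eq. (18) holds with $P_0\omega_0$ and $\Omega_0$ replaced by their averages. At $T=0$ the flow is then reversed for $Ch^3<r<h/M$, with a constant $C$.

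The Andreev approximation does not resolve the level spacing or the Fermi wavelength. Physically, these results apply for $h\gg\omega_0$ and on distances larger than $1/k_F$.

## VII. Summary

We have reduced the direction of rotation of a polarized vortex core to the sign of a single integral, Eq. (10). We have proved that it is negative under condition (12), which for profiles with convex $r/f$ becomes $2\omega_0\sigma^2\le1$. The angular velocity then lies between $-\omega_0$ and the negative bound (13). A narrow step-like core does not reverse, so cancellation of the chiral current alone does not imply the effect.

Our formulas hold for any admissible profile, including a self-consistent one. We have not proved that the solution of the gap equation is monotonic or satisfies condition (12). The unitary regime also lies outside the approximation used here.

## Appendix A: Green's function along a trajectory

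*Riccati amplitudes.* We use the parametrization of Ref. [16]. Let $\Delta_b=w(r)(s-ib)$, $z=i\zeta$ and $\omega=\mathrm{Re}\,\zeta>0$. For $\psi=(\alpha,-i\beta)^T$ the equation $H_b\psi=z\psi$ reads

$$k\alpha'=-\zeta\alpha-\Delta_b\beta,\qquad k\beta'=\zeta\beta-\Delta_b^*\alpha .$$

Take the solution decaying at $+\infty$, put $\gamma_+=\beta/\alpha$, and normalize $\alpha=1$ at the observation point $s$. From $k(|\alpha|^2-|\beta|^2)'=-2\omega(|\alpha|^2+|\beta|^2)$ one gets

$$\int_s^\infty(|\alpha|^2+|\beta|^2)\,ds'=\frac k{2\omega}\big(1-|\gamma_+(s)|^2\big),\tag{A1}$$

so $|\gamma_+|<1$.

The equation $k\gamma_+'=2\zeta\gamma_+-\Delta_b^*+\Delta_b\gamma_+^2$ implies $k|\gamma_+|'\ge2\omega|\gamma_+|-\Delta_\infty(1-|\gamma_+|^2)$. Let $\gamma_m\in(0,1)$ solve $2\omega\gamma_m=\Delta_\infty(1-\gamma_m^2)$. Then $|\gamma_+|\le\gamma_m$, since otherwise $|\gamma_+|$ would grow beyond 1. In particular $|\alpha(s')|^2\le e^{-2\omega(s'-s)/k}/(1-\gamma_m^2)$.

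For the solution decaying at $-\infty$ put $\gamma_-=\alpha/\beta$. Since $\Delta_b(-s)=-\Delta_b^*(s)$, one has $\gamma_-(s)=\gamma_+(-s)$. The Green's function is

$$\mathrm{tr}\,G_b(z;s,s)=-\frac ik\,\frac{1+\gamma_+\gamma_-}{1-\gamma_+\gamma_-},\qquad|\mathrm{tr}\,G_b|\le\frac{\sqrt{\omega^2+\Delta_\infty^2}}{k\omega}.\tag{A2}$$

*The part odd in $b$.* For two pairing fields $\Delta_1$ and $\Delta_2$, integrating the derivative of $\alpha_1\beta_2-\beta_1\alpha_2$ gives

$$\gamma_{+,1}-\gamma_{+,2}=\frac1k\int_s^\infty\big[(\Delta_1-\Delta_2)^*\alpha_1\alpha_2-(\Delta_1-\Delta_2)\beta_1\beta_2\big]ds' .\tag{A3}$$

Apply this with $\Delta_b-\Delta_{-b}=-2ibw$. By Eq. (A1) and the Schwarz inequality,

$$|\gamma_\pm^{b}-\gamma_\pm^{-b}|\le\frac{M|b|}\omega\sqrt{(1-|\gamma_\pm^{b}|^2)(1-|\gamma_\pm^{-b}|^2)} .$$

Define $D=[\mathrm{tr}\,G_b-\mathrm{tr}\,G_{-b}]/2b$. Using Eq. (A2) and $|1-\gamma_+\gamma_-|^2\ge(1-|\gamma_+|^2)(1-|\gamma_-|^2)$, we obtain

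$$|D|\le\frac{2M}{k\omega}\,\frac{\gamma_m}{1-\gamma_m^2}=\frac{M\Delta_\infty}{k\omega^2}.\tag{A4}$$

As $b\to0$, $\Delta_b\to\Delta_0$ almost everywhere. By Eq. (A3) and dominated convergence, the amplitudes tend to the solution of Eq. (6) as $s,b\to0$. That solution satisfies

$$k(\alpha^2-\beta^2)'=-2\zeta y,\qquad k(\alpha\beta)'=-fy .\tag{A5}$$

With $N=\int_0^\infty y\,dr$ and $\gamma=\beta(0)$, these give $1-\gamma^2=2\zeta N/k$ and $\gamma=PN/k$. In particular $N\ne0$. Equation (A3) gives $(\gamma_\pm^b-\gamma_\pm^{-b})/2b\to iWN/k$. Hence

$$D\to D_0(z)=\frac{4\gamma WN}{k^2(1-\gamma^2)^2}=\frac{P(\zeta)W(\zeta)}{k\zeta^2}.\tag{A6}$$

Equation (2) can be written as $v/r=2\int_0^\pi d\theta\,\sin^2\theta\;T\sum_nD$. The bound (A4) justifies taking the limit under the sum and the integral. This gives $\Omega=\pi T\sum_nD_0(h+i\omega_n)$, which is Eq. (8) because $D_0(z^*)=D_0(z)^*$.

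*The spectrum.* Write $H_b=\tilde H_b+bw\tau_2$. The mass $m_b=sf(r)/r$ of $\tilde H_b$ is odd and nondecreasing. On the subspaces $\tau_2=-1$ and $\tau_2=+1$, the operator $\tilde H_b^2$ equals $A^\dagger A$ and $AA^\dagger$ respectively, with $A=k\partial_s+m_b$. These have the same nonzero spectrum, and only $A$ has a kernel.

Define $K_b$, $\bar r_b$ and $P_b=k/2\bar r_b$ from $m_b$ as in Sec. II. Convexity of $K_b$ gives $\int_s^\infty e^{-2K_b}\le\bar r_be^{-2K_b(s)}$ for $s\ge0$. For a function $g$ with $g(0)=0$, integration by parts on each half-line then yields $\|g\|^2\le2\bar r_b\|g\|\|g'\|$, with norms weighted by $e^{-2K_b}$. This is a Hardy inequality for log-concave weights (cf. Ref. [17]).

It follows that $A^\dagger A\ge P_b^2$ on the functions $ge^{-K_b}$, a subspace of codimension one. By the min–max principle, the nonzero spectrum of $\tilde H_b$ lies in $|E|\ge P_b$. For $b=0$ this is $E_g\ge P_0$.

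For $2M|b|<P_b$, the operator $H_b$ therefore has one eigenvalue with $|E(b)|\le M|b|$, and the rest of its spectrum lies in $|E|\ge P_b-M|b|$. As $s,b\to0$, one has $P_b\to P_0$, and first-order perturbation theory gives

$$E(b)=-bW_0[1+o(1)],\qquad|\psi_b(s)|^2\to P_0/k .\tag{A7}$$

Moreover, $|\Delta_b-\Delta_0|\le f(|s|+|b|)-f(|s|)+|b|w(|s|)$, which tends to zero in $L^2$. Hence $H_b\to H_0$ in the norm resolvent sense. For any $c<E_g$ and small $b$, the eigenvalue $E(b)$ is thus the only spectrum in $[-c,c]$.

*Bound near the real axis.* Suppose that $(E-d,E+d)$ contains no spectrum of $H_{\pm b}$. On a circle $|z-E|=d'<d$ one has $|(z-E)^2-d'^2|=2d'|\mathrm{Im}\,z|$. Apply the maximum principle to $[(z-E)^2-d'^2]^2D$, using Eq. (A4), and let $d'\to d$. Together with Eq. (A4) for $|\omega|\ge d$, this gives

$$|D(E+i\omega)|\le\frac{4M\Delta_\infty}{k(\omega^2+d^2)}\quad\text{for all real }\omega .\tag{A8}$$

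By Vitali's theorem, the limit (A6) and the bound (A8) extend to $D_0$ throughout $0<|\mathrm{Re}\,z|<E_g$.

## Appendix B: Properties of the weight at real frequency

For $\zeta=\omega>0$ the functions $\alpha$, $\beta$ and $\gamma=\beta/\alpha$ are real. Integrating Eq. (A5) gives

$$p(r)\equiv\frac{2\omega\gamma}{1-\gamma^2}=\frac{\int_r^\infty fy}{\int_r^\infty y}.$$

Thus $0<\gamma<1$, the function $p$ is nondecreasing, $f\le p\le\Delta_\infty$, and $p(0)=P$.

From $ky'=-2\omega(\alpha^2-\beta^2)-4f\alpha\beta$ one finds

$$(\ln L)'=-\frac2k\,q(f,p),\qquad q=\frac{\omega^2+fp}{\Lambda}-f,\qquad\Lambda=\sqrt{\omega^2+p^2}.$$

In the region $f\le p$,

$$\partial_fq=\frac p\Lambda-1<0,\qquad\partial_pq=\frac{\omega^2(f-p)}{\Lambda^3}\le0,\qquad q\ge\Lambda-p\ge\sqrt{\omega^2+\Delta_\infty^2}-\Delta_\infty>0 .$$

Since $f$ and $p$ are both nondecreasing, $q$ is nonincreasing in $r$. Therefore $L$ decays exponentially and is log-convex, hence convex.

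Next put $\gamma=e^{-\eta}$, so that $\sinh\eta=\omega/p$ and $\eta$ is bounded. The Riccati equation becomes

$$k\eta'=-2\omega+2f\sinh\eta\ge-2\omega+2f\eta ,\tag{B1}$$

with strict inequality where $f>0$. Multiplying by $e^{-2K}$ and integrating gives $\eta(0)<2\omega\bar r/k=\omega/P_0$. This is the lower bound on $P$.

For the upper bound, Eq. (A5) gives $\int_r^\infty y\le ky(r)/2\omega$. The mean of $r$ with weight $y$ is then at most $k/2\omega$. Since $f\le Mr$, it follows that $P\le kM/2\omega$.

Finally, $q\le\omega^2/P\to0$ as $\omega\to0$. Hence $L(r)/L(0)\to1$ from below, and $P\to P_0$, $W\to W_0$.

## Appendix C: Step-like core

For $r>r_v$ one has $\sinh\eta=\omega/\Delta_\infty\equiv u$ and $y\propto\exp(-2r\sqrt{\omega^2+\Delta_\infty^2}/k)$. For $r<r_v$, Eq. (B1) gives $k\eta'=-2\omega$. Therefore

$$P=\frac{\omega}{\sinh(ux+\operatorname{arsinh}u)},\qquad\frac WP=\frac{F(x\sqrt{1+u^2})}{r_v},$$

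where $F(t)=te^t\mathrm E_1(t)=\int_0^\infty e^{-\lambda}\,t\,(t+\lambda)^{-1}d\lambda$ and $\mathrm E_1$ is the exponential integral.

Here $P_0=\Delta_\infty/(1+x)$. In terms of $\kappa=\omega/P_0$ one has $u=\kappa/(1+x)$ and

$$\frac{PW}{P_0W_0}=\Big[\frac\kappa{\sinh(\kappa-u+\operatorname{arsinh}u)}\Big]^2\,\frac{F(x\sqrt{1+u^2})}{F(x)} .\tag{C1}$$

Increase $x$ at fixed $\kappa$, so that $u$ decreases. The first factor strictly decreases, because $u-\operatorname{arsinh}u$ is an increasing function of $u$.

For the second factor, note that $F(e^\tau)$ is the convolution of $e^{\tau-e^\tau}$ with $1/(1+e^{-\tau})$. Both are log-concave, so $F(e^\tau)$ is log-concave [18]. It is also increasing. The logarithm of the second factor is the increment of $\ln F(e^\tau)$ over an interval that starts at $\ln x$ and has length $\frac12\ln(1+u^2)$. As $x$ grows, this interval moves to the right and shortens, so the increment decreases.

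Expression (C1) is thus strictly decreasing in $x$. It tends to $\sqrt{1+\kappa^2}$ as $x\to0$ and to $\kappa^2/\sinh^2\kappa$ as $x\to\infty$. By monotone and dominated convergence in the first integral of Eq. (14), $\Omega_0/\omega_0$ decreases continuously from $+\infty$ to $-1$.

To bound $x_c$, note that $\sigma=k/2\Delta_\infty$ and $2\omega_0\sigma^2=e^x\mathrm E_1(x)/(1+x)$, which decreases with $x$. The series of $\mathrm E_1$ gives $e^x\mathrm E_1(x)<1.27$ at $x=0.28$. Criterion (15) then yields $\Omega_0<0$ there, so $x_c<0.28$.

## Appendix D: Low temperatures and the vortex line

*Separation of the pole.* The relation $\tau_2H_b\tau_2=-H_{-b}$ shows that $D_0$ is even in $z$. By Eq. (A8) it has at most a double pole at $z=0$, and Appendix B fixes the coefficient. Hence

$$R(z)=D_0(z)+\frac{P_0W_0}{kz^2}$$

is analytic for $|\mathrm{Re}\,z|<E_g$. On the lines $\mathrm{Re}\,z=\pm c$ it obeys $|R|\le5M\Delta_\infty/[k(\omega^2+d^2)]$, where we used $P_0\le\Delta_\infty$ and $W_0\le M$.

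The pole contributes the first term of Eq. (9), since $\sum_n(\omega_n-ih)^{-2}=[4T^2\cosh^2(h/2T)]^{-1}$. For the rest, Poisson summation gives

$$\pi T\sum_nR(h+i\omega_n)=\frac12\sum_{l\in\mathbb Z}(-1)^l\int R(h+i\omega)\,e^{il\omega/T}d\omega .$$

Shifting the $l=0$ contour to the imaginary axis gives $\Omega_0$. Shifting the others to $\mathrm{Re}\,z=-c\,\mathrm{sgn}\,l$ produces factors no larger than $e^{-|l|(c-h)/T}$. Summing them gives the bound on $\delta$. Equation (18) follows by balancing the first two terms of Eq. (9).

At $T=0$ and $0<h<E_g$, Eq. (A8) justifies $\Omega=\frac12\int D_0(h+i\omega)\,d\omega$. The pole term integrates to zero, so $\Omega=\Omega_0$.

*Finite radius in two dimensions.* Let $v_c$ be the velocity at $T=0$ and $h=c$, so that $v_c(r)=\Omega_0r[1+o(1)]$. For small $r$, lowering $h$ from $c$ changes only the occupation of the chiral level. Thus

$$v(r)=v_c(r)+\int_0^\pi d\theta\,\sin\theta\;\Theta\big(|E(b)|-h\big)\,|\psi_{-b}(s)|^2 .$$

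The integral vanishes for $r<h/M$. Inserting Eq. (A7) gives Eq. (17).

*Vortex line at $T>0$.* Below, $C$ denotes constants that depend only on $f$ and $k_F$. Since $\bar r_b$ increases with $k$, one has $P_b(k)\ge(k/k_F)P_b(k_F)$. For small $k$ the weight in Eq. (3) is proportional to $k^3dk$.

Take $c=P_0/2$ in Eq. (9) and split the average at $k_c=C(h+T)$, with $C$ large.

- For $k>k_c$ one has $|\delta|\le Ck^{-2}e^{-k/CT}$, whose average is $O(T^2)$.
- For $k<k_c$, Eq. (A4) bounds $\Omega$ by $C/kT$, and the pole term obeys the same bound. The estimate on $R$ gives $|\Omega_0|\le C/k^2$. This range therefore contributes $O(k_c^3/T)$.

Together these prove Eq. (19).

*Vortex line at $T=0$.* Let $r<h/M$ with $h$ small, and choose $C$ so that $P_b\ge4h$ for $k>Ch$. For these $k$ there is no spectrum in $[h,3P_b/4)$. We may then replace $h$ by $P_b/2$ and use Eq. (A8) with $d=P_b/4$, which gives $|v|/r\le C/k^2$. By dominated convergence these trajectories contribute $r[\langle\Omega_0\rangle+o(1)]$.

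For $k<Ch$, compare the ground state with the temperature $T=\Delta_\infty$. The two occupation functions differ by at most $\Delta_\infty^2/[(E-h)^2+\Delta_\infty^2]$. The two values of $\rho$ therefore differ by at most $\Delta_\infty|\mathrm{tr}\,G_b(h+i\Delta_\infty)|\le\sqrt2\,\Delta_\infty/k$, by Eq. (A2). At $T=\Delta_\infty$, Eq. (A4) gives $|v|\le Cr/k$. Hence $|v|\le C/k$ at $T=0$, and this range contributes $O(h^3)$. This proves Eq. (20).
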